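\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RS}{\mathcal{RS}}
\newcommand{\cP}{\mathcal P}

\title[Zero divisors and centers of skein algebras]{Zero divisors and centers of skein algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Przytycki and Sikora that the reduced Kauffman bracket skein algebra of a marked oriented surface has no zero divisors over any integral domain and that, for generic $A$, its center is generated by the curves parallel to the unmarked boundary components. We use neither pants decompositions nor Dehn-Thurston coordinates. We show instead that after enough Dehn twists along the boundary, or along a single curve if the surface is closed, the leading term of a product can be read off from a triangulation.
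\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skein algebras}

A {\em marked surface} $(F,B)$ consists of a compact, connected, oriented surface $F$, possibly closed, and a finite set $B\subset \p F$. A component of $\p F$ is {\em marked} if it meets $B$. (Punctures can be treated as unmarked components.) A {\em diagram} is a link diagram in $F$ made of loops and of arcs, which end at distinct points of the marked components, outside $B$. Diagrams represent framed links in $F\times [0,1]$. During an isotopy the endpoints may not pass through one another or through $B$.

Fix a commutative ring $R$ and a unit $A\in R$. The {\em skein algebra} $\mathcal S(F,B)$ is the $R$-module spanned by these links modulo the Kauffman relations: a crossing equals $A$ times its $A$-smoothing plus $A^{-1}$ times its other smoothing, and a contractible loop equals $-A^2-A^{-2}$. In the $A$-smoothing one turns right on arriving along the lower strand. To form $C\cdot D$ one draws $D$ over $C$, with the endpoints of $D$ following those of $C$ in each interval of $\p F\setminus B$. The {\em reduced skein algebra} $\RS(F,B)$ is the quotient of $\mathcal S(F,B)$ by the ideal spanned by the links with an arc parallel to $\p F$. (The parallel arc of $\p F$ may meet $B$.) For $B=\emptyset$ it is the usual skein algebra of $F$.

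Write $K_\beta$ for the loop parallel to a boundary component $\beta$. We prove the two main theorems of Przytycki and Sikora \cite{PS}.

\begin{theorem}\label{t-center}
Suppose that none of the elements $A^{4n}-1$, $n>0$, is a zero divisor in $R$. Then for every marked surface the center of $\RS(F,B)$ is generated over $R$ by the loops $K_\beta$ with $\beta$ unmarked. These are algebraically independent, unless $F$ is a disk or an annulus and $B=\emptyset$.
\end{theorem}

\begin{theorem}\label{t-domain}
If $R$ is an integral domain, then $\RS(F,B)$ is a domain, for every unit $A$ and every marked surface $(F,B)$.
\end{theorem}

Some surfaces of genus zero and one were treated earlier in \cite{BP}. For $\p F\neq\emptyset$ and $B=\emptyset$, Theorem \ref{t-domain} is an easy consequence of the existence of ideal triangulations, cf.\ \cite{BW,Mu,AF,Le}. The difficulty lies in closed surfaces and in the reduced quotient.

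The proof in \cite{PS} rests on the Dehn-Thurston classification of systems of curves and arcs. It controls the products of so-called triangular multi-curves, and it reaches the other ones through an auxiliary multiplication map, whose injectivity requires product formulas in pairs of pants. Frohman, Kania-Bartoszy\'nska and L\^e showed that multi-curves can also be made triangular by changing the pants decomposition \cite{FKL1} or by Dehn twists \cite{FKL2}. Bloomquist, Karuo and L\^e \cite{BKL} reproved the closed case with modified Dehn-Thurston coordinates and quantum traces of pairs of pants. Detcherry and Santharoubane \cite{DS} embedded skein algebras into localized quantum tori, again by means of a pants decomposition.

\subsection{Multi-curve bases}

A {\em multi-curve} is a crossingless diagram with no contractible loops. It is {\em reduced} if none of its arcs is parallel to $\p F$. Since the Kauffman state sum is an invariant of framed links, the isotopy classes of multi-curves form a basis of $\mathcal S(F,B)$, cf.\ \cite{Pr,SW}.

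If a link has an arc parallel to $\p F$, push that arc into a collar which the other strands cross radially. The diagram in the collar has more endpoints on $\p F$ than on the inner side, so all its smoothings contain an arc parallel to $\p F$. Hence the ideal above is spanned by the non-reduced multi-curves, and {\em the reduced multi-curves form a basis of $\RS(F,B)$}. For the sphere and the disk this gives $\RS(F,B)=R$. We exclude these two surfaces from now on.

\subsection{The approach}

For Theorem \ref{t-center} we commute a central element with a curve, as in \cite{PS}. Doing so for every curve, rather than for those of one pants decomposition, makes coordinates unnecessary.

For Theorem \ref{t-domain} we triangulate $F$, with a single vertex if $F$ is closed. It is well known that the product of two normal multi-curves is their normal sum, up to a power of $A$ and lower terms. However, the sum may contain an arc parallel to $\p F$, or it may simplify by sliding over the vertex. Our observation is that neither happens if all strands {\em turn right} on leaving $\p F$ or, for closed $F$, on leaving one chosen edge. This condition is preserved by sums, and Dehn twists achieve it for any finite set of multi-curves. As Dehn twists are automorphisms of the algebra, the theorem follows.

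The plan of passing to a family of multi-curves with additive leading terms comes from \cite{PS}, and the use of Dehn twists to get there comes from \cite{FKL2}. Our order on multi-curves is an elementary substitute for the orders defined by generic measured laminations, which March\'e and Simon \cite{MS} studied for $A=-1$. The pictures behind it are Thurston's spiralling triangulations and the switch condition of a train track, cf.\ \cite{PH}. No results of these works are used in the proofs.

\section{Twisting multi-curves}\label{s-twist}

A {\em curve} is a non-contractible simple loop in the interior of $F$. Let $c$ be a curve and let $C$ be a reduced multi-curve transverse to it. A {\em bigon} is a disk bounded by an arc of $C$ and an arc of $c$. Every bigon contains an {\em empty} one, whose interior misses $C\cup c$. We call $C$ {\em taut} if there are no bigons. Removing empty bigons makes any $C$ taut, and the result is unique in the following classical sense.

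\begin{lemma}\label{l-taut}
Two isotopic taut multi-curves are related by isotopies of $F$ preserving $c$ and, in case they miss $c$, by moving components parallel to $c$ from one side of $c$ to the other.
\end{lemma}

\begin{proof}
Consider multi-curves transverse to $c$ up to these operations. A generic isotopy changes such a class by creating and removing empty bigons, and each removal lowers $|C\cap c|$. By the diamond lemma \cite{Ne} it suffices to check that the results of removing two different empty bigons can be reduced to a common class.

The two bigons do not share a side, as otherwise $c$ or a component of $C$ would bound a disk. If they are disjoint, the removals commute. If they share exactly one corner, they come from a strand zigzagging three times across $c$, and either removal straightens it. If they share both corners, their sides make up $c$ and a component of $C$. Then the two removals make $C$ disjoint from $c$ and put that component on the two sides of $c$.
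\end{proof}

In particular, $C$ is taut if and only if $|C\cap c|$ equals the geometric intersection number $i(C,c)$.

For a crossingless diagram $D$ transverse to $c$, let $\tau_cD$ be the smoothing of $D\cup c$ in which one turns right on arriving at $c$ along $D$. This is a case of Luo's product \cite{Lu}. If $D$ misses $c$, then $\tau_cD=D\cup c$. Otherwise $\tau_c D$ is obtained by cutting $D$ along $c$ and regluing with a shift by one strand.

The shift only slides the ends of the pieces of $D$ along $c$. So if $D$ is reduced and taut, then $\tau_cD$ has no bigons. It is also reduced, since a disk cut off by a new component would be crossed by $c$ and would contain a bigon. By Lemma \ref{l-taut}, applying $\tau_c$ to taut representatives defines a map on isotopy classes of reduced multi-curves, which preserves $i(\cdot,c)$. On the classes with $i(C,c)=0$ it adds a copy of $c$. On those with $i(C,c)=n>0$ it is inverted by the opposite shift, and $\tau_c^n$ is the right Dehn twist $T_c$. Thus {\em $\tau_c$ is injective}.

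\begin{lemma}\label{l-orbit}
If $C$ is reduced and $i(C,c)>0$, then the multi-curves $\tau_c^kC$, $k\in\Z$, are pairwise non-isotopic.
\end{lemma}

\begin{proof}
Otherwise some power $T_c^k$, $k>0$, fixes every component of $C$ up to isotopy. Take $C$ taut and let $b$ be a component meeting $c$. If $b$ is a loop, this contradicts the formula $i(T_c^kb,b)=k\, i(b,c)^2$, valid for any two curves \cite[Prop.\ 3.2]{FM}. If $b$ is an arc, apply the same formula to the double of $b$ in the double of $F$. This loop forms no bigon with $\p F$, because $b$ is not parallel to $\p F$. A bigon with $c$ would therefore lie in $F$, so there is none, and the intersection number with $c$ is still positive.
\end{proof}

\section{Multiplication by a curve}

The next formula is the annulus computation of \cite[Sec.\ 3]{PS}.

\begin{lemma}\label{l-annulus}
If $C$ is reduced and $i(C,c)=n>0$, then
$$C\cdot c=A^n\tau_cC+A^{-n}\tau_c^{-1}C,\qquad c\cdot C=A^{-n}\tau_cC+A^{n}\tau_c^{-1}C$$
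modulo multi-curves $D$ with $i(D,c)<n$. If $c$ is parallel to $\p F$, these identities hold exactly.
\end{lemma}

\begin{proof}
Take $C$ taut. Smoothing all $n$ crossings in the same way gives the two displayed terms. In any other smoothing, the direction of the turn changes from right to left and from left to right as one goes around $c$. An annular neighborhood of $c$ then contains, at each of its sides, an arc returning to that side. So fewer than $n$ strands cross the annulus. If the annulus is a collar of $\p F$, the smoothing vanishes in $\RS(F,B)$.
\end{proof}

\section{Proof of Theorem \ref{t-center}}

The loops $K_\beta$ with $\beta$ unmarked are central. Outside the two excluded cases, the monomials in them are distinct basis elements. It remains to show that these loops generate the center. Note that $A^n-A^{-n}$ divides $A^{4n}-1$, so it is not a zero divisor for $n>0$.

Let $z\ne0$ be central and let $c$ be any curve. Let $n$ be the largest value of $i(C,c)$ among the multi-curves $C$ occurring in $z$, and let $z'$ be the sum of the terms attaining it. If $n>0$, then $zc=cz$ and Lemma \ref{l-annulus} give
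$$(A^n-A^{-n})(\tau_c-\tau_c^{-1})z'=0.$$
Hence $\tau_c^2$ permutes the finitely many multi-curves in $z'$, contrary to Lemma~\ref{l-orbit}.

So the multi-curves in $z$ have zero intersection with every curve. They contain no arcs, since an arc ending on $\beta$ has positive intersection with $K_\beta$. Their loops are parallel to $\p F$, since every other curve has positive intersection with some curve. Thus $z$ is a polynomial in the loops $K_\beta$.

Finally, let $K=K_\beta$ be one of these loops which is not parallel to any unmarked component. Write $z=\sum_{j=0}^m z_jK^j$, where $z_m\ne0$ and the $z_j$ involve only boundary loops not isotopic to $K$. Choose an arc $a$ not parallel to $\p F$ as follows. If $F$ is an annulus, then both boundary components are marked, and $a$ joins them. Otherwise $a$ has both ends on $\beta$. In either case $n=i(a,K)>0$ and $a$ misses the loops in the $z_j$. By Lemma \ref{l-annulus}, with $\tau=\tau_K$,
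$$0=az-za=\sum_{j=0}^m z_j\Big((A^n\tau+A^{-n}\tau^{-1})^j-(A^{-n}\tau+A^{n}\tau^{-1})^j\Big)a .$$
The arcs $\tau^ka$ are distinct by Lemma \ref{l-orbit}. The terms containing $\tau^ma$ therefore give $(A^{nm}-A^{-nm})z_m=0$. Hence $m=0$, and $K$ does not occur in $z$. \qed

\section{Multi-curves in triangulated surfaces}\label{s-triang}

Marking a point on an unmarked component embeds $\RS(F,B)$ into the new algebra, since distinct basis elements remain distinct basis elements. So we now assume that all components of $\p F$ are marked. A triangulation will mean a presentation of $F$ by triangles with some sides glued in pairs.

\begin{itemize}
\item If $\p F\ne\emptyset$, choose one point of $B$ on each boundary component and a triangulation with exactly these vertices. Put $\gamma=\emptyset$ and $F'=F$.
\item If $F$ is closed of genus $g\geq1$, present it as a regular $4g$-gon with opposite sides identified, and let $\gamma$ be a diagonal through the center. Triangulate one half of the polygon by diagonals, and rotate by $\pi$ to triangulate the other half. This triangulation of $F$ has one vertex, and $\gamma$ is a non-separating curve. Let $F'$ be $F$ cut along $\gamma$, marked by the two copies of the vertex. We label its boundary components by $+$ and $-$.
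\end{itemize}

In both cases each component $\beta$ of $\p F'$ consists of one vertex and one edge. We draw $K_\beta$ very close to $\beta$ and write $\tau_\beta$ for $\tau_{K_\beta}$.

From now on diagrams in $F$ miss the vertices and are transverse to the edges. They can also be viewed in $F'$, and we write $\approx$ for isotopy in $F'$. For closed $F$, a crossingless diagram is a reduced multi-curve in $F'$ exactly when it is a multi-curve in $F$ which is taut with respect to $\gamma$.

The {\em coordinate vector} $[D]$ of a diagram $D$ lists the numbers of its points on the edges not contained in $\p F$ and on the intervals of $\p F\setminus B$. We compare such vectors coordinatewise, and $<$ means $\le$ and $\ne$. A crossingless diagram is {\em normal} if it meets each triangle in arcs joining different sides. We need two standard facts.

\begin{enumerate}
\item[(N1)] A normal diagram is determined by its coordinates up to $\approx$. For normal $C$ and $D$ there is a normal diagram $C+D$ with coordinates $[C]+[D]$.
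\item[(N2)] A reduced multi-curve in $F'$ is isotopic in $F'$ to a normal one. If $C$ is normal and $D\approx C$, then $[C]\le[D]$.
\end{enumerate}

Indeed, the numbers of arcs at the three corners of a triangle are linear functions of the numbers of points on its sides, which gives (N1). For (N2), note that $F'$ deformation retracts onto the dual graph of its triangulation, and that normal loops and arcs trace paths without backtracking in this graph. Backtracking can be removed by an isotopy, and every path reduces by cancellations to the unique path without backtracking in its homotopy class.

The following lemma is well known, cf.\ \cite{Mu,AF,PS}.

\begin{lemma}\label{l-product}
If $C$ and $D$ are normal, then in $\RS(F,B)$ the product $C\cdot D$ equals $A^k(C+D)$, for some $k\in\Z$, plus a linear combination of crossingless diagrams $E$ with $[E]<[C]+[D]$.
\end{lemma}

\begin{proof}
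Thicken the edges to thin strips. In what remains of each triangle, make $C$ and $D$ disjoint by placing the arcs of $C$ nearer to the corners than those of $D$. Then $C\cdot D$ is a braid in each strip and has no other crossings. Smoothing all crossings in the direction of the braids gives $A^k(C+D)$.

Any other smoothing has a cap and a cup in place of some crossing. A line running along that strip between the cap and the cup meets two strands fewer than the sides of the strip do. If the strip is adjacent to $\p F$, it follows that the smoothing has an arc parallel to $\p F$, and so it vanishes. Otherwise, moving that line onto the edge lowers one coordinate and leaves the others unchanged.
\end{proof}

Stand on a component $\beta$ of $\p F'$ and face into $F'$. The triangle in front has a {\em left} and a {\em right} side. Both are interior edges of $F'$, since $\beta$ is the only boundary edge at its vertex. We call a normal diagram {\em right-turning} if every strand starting on $\p F'$ leaves its first triangle through the right side. Let $\cP$ be the set of these diagrams.

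The condition says that certain corners carry no arcs, so $\cP$ is closed under $+$. It contains the loops $K_\beta$. Moreover,
\begin{equation}\label{e-tau}
\begin{aligned}
{}[\tau_\beta D]&=[D]+[K_\beta] &&\text{for every crossingless } D,\\
\tau_\beta C&=C+K_\beta &&\text{for } C\in\cP.
\end{aligned}
\end{equation}
The first identity holds because the smoothing takes place away from the edges. The second holds because $\tau_\beta C$ is normal, see Figure \ref{f-turn}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw (0,0)--(4,0)--(2,2.4)--cycle;
\fill (0,0) circle (2pt) (4,0) circle (2pt);
\node at (2,-0.3) {$\beta$};
\draw[very thick] (1.5,0)--(1.5,0.6) to[out=90,in=200] (2.76,1.488);
\draw[very thick] (2.4,0)--(2.4,0.55) to[out=90,in=190] (3.24,0.912);
\draw[very thick,dashed] (0.3,0.36)--(3.7,0.36);
\draw[->] (4.4,1.1)--(5.6,1.1);
\begin{scope}[xshift=6cm]
\draw (0,0)--(4,0)--(2,2.4)--cycle;
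\fill (0,0) circle (2pt) (4,0) circle (2pt);
\node at (2,-0.3) {$\beta$};
\draw[very thick] (0.3,0.36)--(1.25,0.36) to[out=0,in=270] (1.5,0.6) to[out=90,in=200] (2.76,1.488);
\draw[very thick] (1.5,0)--(1.5,0.12) to[out=90,in=180] (1.75,0.36)--(2.2,0.36) to[out=0,in=270] (2.4,0.55) to[out=90,in=190] (3.24,0.912);
\draw[very thick] (2.4,0)--(2.4,0.12) to[out=90,in=180] (2.65,0.36)--(3.7,0.36);
\end{scope}
\end{tikzpicture}
\caption{Left: a right-turning $C$ and the loop $K_\beta$ (dashed). Right: $\tau_\beta C$. The two dots are the same vertex.}
\label{f-turn}
\end{figure}

Let $T$ be the product of the right Dehn twists along the loops $K_\beta$, over all components $\beta$ of $\p F'$. It induces an algebra automorphism of $\RS(F,B)$.

\begin{lemma}\label{l-spiral}
(1) Every element of $\cP$ is a reduced multi-curve in $F'$, and hence in $F$.\\
(2) If $C$ is a reduced multi-curve in $F$, then $T^NC$ is isotopic to an element of $\cP$ for all large $N$.
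\end{lemma}

\begin{proof}
Lift the triangulation to the universal cover of $F'$. Its dual graph is a tree. For each boundary line $L$ of the cover, the lift of $K_\beta$ next to $L$ traces a line $\ell_L$ in this tree. Orient it so that $L$ is on its right. Then $\ell_L$ crosses each triangle based on $L$ from the left side to the right side. For $L\ne L'$ the lines $\ell_L$ and $\ell_{L'}$ never cross an edge in the same direction, because the right-hand end of that edge lies on only one boundary line.

Lift an arc of $F'$ to an arc from $L$ to $L'$, and let $p\in\ell_L$ and $p'\in\ell_{L'}$ be its first and last triangles. In normal position it follows the geodesic $[p,p']$ of the tree. So it turns right at both ends if and only if $[p,p']$ leaves $p$ forwards along $\ell_L$ and leaves $p'$ forwards along $\ell_{L'}$.

(1) An arc parallel to $\p F'$ has $L=L'$. Then $[p,p']$ is a segment of $\ell_L$, which cannot point forwards from both of its ends. Normal loops are not contractible, as they do not backtrack.

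(2) If $F$ is closed, first make $C$ taut with respect to $\gamma$. Now $C$ and $T^NC$ are reduced in $F'$, so by (N2) it suffices to consider each arc of $C$ separately. It is not parallel to $\p F'$, so $L\ne L'$. The backward ends of $\ell_L$ and $\ell_{L'}$ are distinct ends of the tree, since these lines share no directed edge. The geodesic joining these two ends contains a backward ray of each line.

Up to isotopy, $T^N$ drags both endpoints of the arc $N$ times around the boundary to the left. This moves $p$ and $p'$ at least $N$ steps backwards along $\ell_L$ and $\ell_{L'}$. For large $N$ they lie far out on the two rays, and then $[p,p']$ leaves both of them forwards.
\end{proof}

\section{Proof of Theorem \ref{t-domain}}

We choose a real linear form $w$ on coordinate vectors, with positive coefficients. If $\p F\ne\emptyset$, take the coefficients linearly independent over $\Q$. If $F$ is closed, put $\delta=[K_+]-[K_-]$ and require that, for integer vectors $v$,
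\begin{equation}\label{e-w}
w(v)=0\quad\text{if and only if}\quad v\in\Q\,\delta .
\end{equation}
This is possible. The rotation by $\pi$ permutes the edges and exchanges $K_+$ with $K_-$, so the coordinates of $\delta$ add up to zero. Hence, among the forms vanishing on $\delta$, those with positive coefficients make up a non-empty open set. Condition \eqref{e-w} excludes only countably many proper subspaces.

Define the {\em weight} of a diagram by
$$\|D\|=\big(|D\cap\gamma|,\ w[D]\big)\in\Z\times\mathbb R,$$
and order weights lexicographically. Then $\|C+D\|=\|C\|+\|D\|$, and $[E]<[D]$ implies $\|E\|<\|D\|$.

\begin{proposition}\label{p-weight}
Let $C\in\cP$.\\
(1) If a multi-curve $D$ is isotopic to $C$ in $F$, then $\|C\|\le\|D\|$.\\
(2) If $D\in\cP$ and $\|C\|=\|D\|$, then $D$ is isotopic to $C$ in $F$.
\end{proposition}

\begin{proof}
For $\p F\ne\emptyset$ these statements follow from (N2) and (N1). Let $F$ be closed, and put $s=w[K_+]=w[K_-]$.

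(1) By Lemma \ref{l-spiral}(1), $C$ is taut with respect to $\gamma$, so $|C\cap\gamma|\le|D\cap\gamma|$. We may assume equality, so that $D$ is taut too. By Lemma \ref{l-taut}, one passes from $C$ to $D$ by isotopies in $F'$ and finitely many moves of two kinds: a point of intersection with $\gamma$ slides over the vertex or, if there are no such points, a component $K_\mp$ is replaced by $K_\pm$.

If a move takes $D_1$ to $D_2$, then $\tau_\pm D_1\approx\tau_\mp D_2$ for one choice of sign. For the second kind this is clear, as $\tau_\pm$ adds a copy of $K_\pm$. For the first kind, note that $\tau_\beta$ drags the leftmost endpoint on $\beta$ to the left over the vertex (Figure \ref{f-turn}). A slide to the left as seen from one side of $\gamma$ is a slide to the right as seen from the other, so $D_2\approx\tau_\pm\tau_\mp^{-1}D_1$.

Since $\tau_+$ and $\tau_-$ commute, we obtain $\tau_+^k\tau_-^lC\approx\tau_-^k\tau_+^lD$ for some $k,l\ge0$. The left side is normal by \eqref{e-tau}. So (N2) and \eqref{e-tau} give
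$$w[C]+(k+l)s\le w[D]+(k+l)s .$$

(2) By \eqref{e-w}, after exchanging $C$ and $D$ if necessary, there are integers $q>0$ and $r\ge0$ with
$$q[C]+r[K_+]=q[D]+r[K_-].$$
By \eqref{e-tau} and (N1), $\tau_+^r(qC)\approx\tau_-^r(qD)$, where $qC$ consists of $q$ parallel copies of $C$. On isotopy classes in $F$, both $\tau_+$ and $\tau_-$ act as the injective map $\tau_\gamma$ of Section \ref{s-twist}. Hence $qC$ is isotopic to $qD$, and so $C$ is isotopic to $D$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t-domain}.}
Let $x,y\in\RS(F,B)$ be non-zero. By Lemma \ref{l-spiral}(2), after applying a power of the automorphism $T$ we may write
$$x=\sum_i a_iC_i,\qquad y=\sum_j b_jD_j,$$
where all coefficients are non-zero, the $C_i$ are pairwise non-isotopic elements of $\cP$, and so are the $D_j$. By Proposition \ref{p-weight}(2) the $C_i$ have distinct weights, and so do the $D_j$. Let $C_1$ and $D_1$ be the heaviest. Then $M=C_1+D_1$ lies in $\cP$, and it is a basis element by Lemma \ref{l-spiral}(1).

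By Lemma \ref{l-product}, $xy$ equals $a_1b_1A^kM$ plus a linear combination of crossingless diagrams of weight less than $\|M\|$. Deleting their contractible loops does not increase the weight. By Proposition \ref{p-weight}(1), none of the resulting multi-curves is isotopic to $M$. So the coefficient of $M$ in $xy$ is $a_1b_1A^k\ne0$. \qed

\begin{remark}
The remaining theorem of \cite{PS}, that $\RS(F,B)$ is Noetherian, has a short separate proof there. It requires $R$ to be Noetherian, as the sphere shows. In our notation it runs as follows. By Gordan's lemma, the normal diagrams with no endpoints on the originally unmarked components form a finitely generated monoid. Filter the algebra by the sum of the coordinates. The associated graded algebra is spanned by these diagrams, so by Lemma \ref{l-product} it is generated by finitely many elements which commute up to powers of $A$. It is thus a quotient of an iterated skew polynomial ring over $R$. Hence it is Noetherian, and so is $\RS(F,B)$, by \cite[Thms.\ 1.2.9 and 1.6.9]{MR}. If $R$ is also a domain, Theorem \ref{t-domain} makes $\RS(F,B)$ a Noetherian domain, and therefore an Ore domain.
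\end{remark}

\end{document}
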